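# OPERATOR-STABLE PROBABILITY MEASURES CAN HAVE ARBITRARILY MANY MODES

Claude

*Autonomous unpublished manuscript*

We prove that Yamazato's theorem on the unimodality of class $L$ distributions fails for operator normalization. If a matrix $Q$ has two distinct real eigenvalues, then there are $Q$-selfdecomposable distributions, and even operator-stable ones, whose smooth densities have arbitrarily many separated modes. This happens already in the plane, for vectors with positive stable coordinates. For scalar normalization the question remains open. We show that an affirmative answer there would imply the logarithmic Brunn–Minkowski inequality and a multidimensional form of Gage's inequality.

The shape of limit distributions is one of the oldest themes in the theory of sums of independent variables. On the real line the main result is due to Yamazato (1978): every selfdecomposable (class $L$) distribution is unimodal. The one-sided case had been proved by Wolfe (1971), while Kanter (1976) had found a gap even in the accepted argument for stable laws.

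In $\mathbb R^d$ sums may be normalized by scalars or by matrices. The second choice leads to the operator-stable measures of Sharpe (1969) and the operator-selfdecomposable measures of Urbanik (1972); compare Jurek and Mason (1993). Full measures of either kind have densities; see Yamazato (1983). For scalar normalization and *symmetric* measures, unimodality was proved by Kanter (1977) and Wolfe (1978). To our knowledge it was not known, under either normalization, whether a density can have two modes.

Section 1 fixes the terminology. In Section 2 we construct operator-stable densities with any number of modes (Theorem 1). In Section 3 we turn to the class $L$ itself. There uniqueness of the mode in all dimensions implies star unimodality, and the latter implies a strengthening of the logarithmic Minkowski inequality (Theorem 2 and Corollary 1). Section 4 shows that neither the factorization property of Iksanov, Jurek and Schreiber (2004) nor light tails restore unimodality in the operator case.

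We do not settle the scalar case, nor the case of other matrices without two distinct real eigenvalues. The construction starts from the Dickman density, which is constant on $(0,1)$; such flat pieces in the class $L$ were studied by Sato and Yamazato (1978). We couple two Dickman variables by two shears. When the eigenvalues differ, the Jacobian of the coupling is not constant, and it bends the flat piece in the wrong direction.

**1. Introduction and notation.** Let $Q$ be a real $d\times d$ matrix whose eigenvalues have positive real parts, and put $r^Q=\exp(Q\log r)$. For a linear map $A$, write $A\mu$ for the image of a measure $\mu$. A probability measure $\mu$ is *$Q$-selfdecomposable*, $\mu\in L(Q)$, if
$$\forall\,(0<c<1)\ \exists\,\mu_c\qquad \mu=c^Q\mu*\mu_c .$$
Thus $L(I)=L$. By Jurek (1982), these are the laws of the random integrals
$$\int_{(0,\infty)}e^{-sQ}\,dY(s),\tag{1}$$
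where the background driving Lévy process (BDLP) $Y$ has a finite logarithmic moment.

An infinitely divisible $\mu$ is *strictly operator-stable with exponent $B$* if $\mu^{*t}=t^B\mu$ for all $t>0$. If $B=Q/\alpha$ with $\alpha>0$, then $\mu\in L(Q)$. A measure is *full* if no hyperplane carries it.

Let $f\ge0$ be continuous on an open set. We call a compact subset $D$ of this set a *peak* of $f$ if
$$\max_D f>\max_{\partial D}f.$$
Each peak contains a point of local maximum. If there are two disjoint peaks, then some set $\{f\ge c\}$ is disconnected. A peak survives small uniform changes of $f$ on $D$, and a product of peaks of $f_1$ and $f_2$ is a peak of $f_1(x)f_2(y)$.

Following Olshen and Savage (1970), $\mu$ is *star unimodal with vertex $v$* if
$$\mu\bigl(v+c(A-v)\bigr)\ge c^d\mu(A)\qquad\text{for Borel }A\text{ and }0<c\le1.\tag{2}$$
For a continuous density this means that it is nonincreasing along rays from $v$. In that case every peak contains $v$, so no two peaks are disjoint.

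We shall use the following identity [Sato (1999), Theorem 51.1]. If $\lambda$ is a driftless infinitely divisible law on $[0,\infty)$ with Lévy spectral measure $k(y)\,dy/y$, then
$$y\,\lambda(dy)=(k*\lambda)(y)\,dy.\tag{3}$$

**2. Operator-stable distributions with many modes.** Here is the main result.

THEOREM 1. *Suppose that $Q$ has two distinct real eigenvalues, and let $N\ge2$. For every sufficiently small $\alpha>0$ there is a full strictly operator-stable measure with exponent $Q/\alpha$ whose density is smooth and has $N$ pairwise disjoint peaks. In particular, this measure belongs to $L(Q)$ and is not star unimodal.*

Until the last step of the proof we take $d=2$ and $Q=\operatorname{diag}(1,p)$ with $p>1$. Put
$$m=1+p,\qquad J=(0,1)^2,\qquad \Lambda=\{v\in[0,1]^2:\max(v_1,v_2)=1\}.$$
For a finite measure $\sigma$ on $\Lambda$, of total mass $|\sigma|$, and for $0<\alpha<1$, let $\mu_{\sigma,\alpha}$ be the law on $[0,\infty)^2$ with Laplace transform
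$$\exp\Bigl\{-\int_\Lambda\int_0^\infty\bigl(1-e^{-\langle y,r^Qv\rangle}\bigr)\frac{dr}{r^{1+\alpha}}\,\sigma(dv)\Bigr\}.\tag{4}$$
A change of variables gives
$$s^Q\mu_{\sigma,\alpha}=\mu_{s^\alpha\sigma,\alpha},\qquad s>0,\tag{5}$$
so this law is strictly operator-stable with exponent $Q/\alpha$.

Let $\lambda_{\sigma,\alpha}$ be defined by (4) with $r$ restricted to $(0,1]$. This makes sense also for $\alpha=0$. Any jump with $r>1$ has a coordinate greater than $1$. Hence
$$\mu_{\sigma,\alpha}=e^{-|\sigma|/\alpha}\lambda_{\sigma,\alpha}\qquad\text{on }J.\tag{6}$$

We consider only parameters of the form
$$\sigma=a_1\delta_{e_1}+pa_2\delta_{e_2}+\sigma',\qquad \tfrac34\le a_i\le1,\quad \sigma'\ge0,\quad|\sigma'|\le m,\quad 0\le\alpha\le\tfrac14,\tag{7}$$
where $e_1,e_2$ is the standard basis. The measures $\sigma'$ carry the weak topology. For $\alpha>0$ the first two terms contribute independent nondegenerate stable coordinates. Therefore $\mu_{\sigma,\alpha}$ is full, its Fourier transform decays faster than any power, and its density is smooth.

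LEMMA 1. (i) *On $J$ the law $\lambda_{\sigma,\alpha}$ has a density $g_{\sigma,\alpha}(x)$ which is jointly continuous in $x$ and the parameters* (7).

(ii) *We have $g_{\sigma,0}(x)\le C(x_1x_2)^{-1/4}$, and $g_{\sigma,0}$ is Hölder continuous of order $1/4$ on compact subsets of $J$. The constants do not depend on $\sigma$.*

PROOF. Let $f_1,f_2$ be the densities of the two coordinates contributed by the first two terms of (7), and let $R=(R_1,R_2)$ have law $\lambda_{\sigma',\alpha}$. Then
$$g_{\sigma,\alpha}(x)=\mathbb E\bigl[f_1(x_1-R_1)f_2(x_2-R_2)\bigr].\tag{8}$$

(i) The functions $k$ in (3) corresponding to $f_1$ and $f_2$ are $a_1y^{-\alpha}$ and $a_2y^{-\alpha/p}$ on $(0,1]$. Both are at least $3/4$ there, so
$$|\hat f_i(\xi)|\le C(1+|\xi|)^{-3/4}.$$
By dominated convergence in $L^{3/2}$ and the Hausdorff–Young inequality, $f_i$ depends continuously on the parameters in $L^3$. Since $k$ does so in $L^{3/2}$, (3) shows that $yf_i(y)$ is bounded and continuous, and that it depends continuously on the parameters in the supremum norm.

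The function $k$ corresponding to $R_i$ is at most $my^{-\alpha}1_{(0,1]}(y)$, so it is bounded in $L^3$. Splitting according to whether $R_i\le z/2$, and using (3) and Hölder's inequality, we obtain for every function $u$
$$\mathbb E\,u(z-R_i)^2\le\sup_{[z/2,z]}u^2+\frac Cz\|u\|_3^2,\qquad 0<z<1.\tag{9}$$

Fix a value of the parameters and a point of $J$. Multiply each $f_i$ by a continuous cutoff which removes a small neighborhood of $0$, and call the result $u_i$. By (9) and the Cauchy–Schwarz inequality, at all nearby parameters and points the expression (8) is as close as we wish to
$$\mathbb E[u_1(x_1-R_1)u_2(x_2-R_2)].$$
The latter is jointly continuous, because the $u_i$ are bounded and continuous and the law of $R$ varies weakly continuously.

(ii) For $\alpha=0$, (3) gives $f_i(y)=c_iy^{a_i-1}$ on $(0,1]$, with $c_i\le1$. It also shows that $R_i$ has density at most $m/y$ on $(0,\infty)$. Hence
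$$\mathbb E\,u(z-R_i)^2\le\sup_{[z/2,z]}u^2+\frac{2m}{z}\int_{-\infty}^{z/2}u(y)^2\,dy.$$
For $u=f_i$ the right side is at most $Cz^{-1/2}$. For $u=f_i(\cdot+h)-f_i$, with $z$ in a compact subset of $(0,1)$ and $h>0$ small, it is at most $Ch^{2a_i-1}\le Ch^{1/2}$. Both assertions now follow from (8) and the Cauchy–Schwarz inequality. □

For $0\le\beta<1$ define
$$\sigma_\beta=\tfrac45\delta_{(1,0)}+\tfrac15\delta_{(1,\beta)}+\tfrac{4p}5\delta_{(0,1)}+\tfrac p5\delta_{(\beta,1)},\qquad|\sigma_\beta|=m.$$
The law $\lambda_{\sigma_0,0}$ is a product of two Dickman laws, so its density equals a constant $c_0>0$ on $J$. Put
$$\tau(x)=\log x_1-\frac1p\log x_2,\qquad E(\tau)=\frac1{25}\,e^{(p-1)\tau}.$$
The function $E$ is strictly convex, and this is what produces the modes.

LEMMA 2. *As $\beta\to0$, uniformly on compact subsets of $J$,*
$$g_{\sigma_\beta,0}(x)=c_0\bigl[1+\beta^2E(\tau(x))\bigr]+o(\beta^2).$$

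PROOF. Take two independent Poisson processes $(r_i)$ and $(s_i)$ on $(0,1]$ with intensity $dr/r$, and mark each point independently with probability $1/5$. Put
$$Z_1=\sum r_i,\quad Z_2=\sum s_i,\quad \Gamma_1=\sum_{\text{marked}}\Bigl(\frac{r_i}{Z_1}\Bigr)^p,\quad \Gamma_2=\sum_{\text{marked}}\Bigl(\frac{s_i}{Z_2}\Bigr)^{1/p}.$$
Then $\lambda_{\sigma_\beta,0}$ is the law of
$$\bigl(Z_1+\beta\Gamma_2Z_2^{1/p},\ Z_2+\beta\Gamma_1Z_1^p\bigr).\tag{10}$$
If this vector is in $J$, then so is $Z=(Z_1,Z_2)$.

On the event $\{Z_1<1\}$, the law of $(r_i)$ has density $\mathrm{const}\cdot e^{Z_1}$ with respect to the law of the Poisson process on $(0,\infty)$ with intensity $e^{-r}dr/r$. For the latter process the sum is exponentially distributed and independent of the proportions [Kingman (1993), Chapter 9]. The same applies to $(s_i)$. Thus, on $\{Z\in J\}$, the vector $Z$ has constant density $c_0$ and is independent of $(\Gamma_1,\Gamma_2)$.

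In the rest of the proof, expectations refer to this conditional law of $(\Gamma_1,\Gamma_2)$. The two variables are independent and $\Gamma_1\le1$. Campbell's formula for the intensity $e^{-r}dr/r$ shows that $\Gamma_2$ has all moments and that
$$\mathbb E\Gamma_1=\frac1{5p},\qquad \mathbb E\Gamma_2=\frac p5.$$

Fix $\Gamma_1,\Gamma_2$ and write $A=\beta\Gamma_2$, $B=\beta\Gamma_1\le\beta$. Let $x$ range over a compact subset of $J$, and let $\beta$ be small. A point $z\in J$ is mapped to $x$ by (10) if and only if
$$z_2=x_2-Bz_1^p,\qquad z_1+A(x_2-Bz_1^p)^{1/p}=x_1.\tag{11}$$
Here $z_2$ stays bounded away from $0$. So there is no solution unless $A\le A_0$, where $A_0$ depends only on the compact set. For $A\le A_0$, the derivative in $z_1$ of the left side of the second equation is
$$\Delta=1-AB\,z_1^{p-1}z_2^{1/p-1}=1-O(\beta).$$
This is also the Jacobian of (10). Hence (11) has exactly one solution if $Ax_2^{1/p}<x_1$, and none otherwise. Consequently, for almost every $x$,
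$$g_{\sigma_\beta,0}(x)=c_0\,\mathbb E\bigl[\Delta^{-1};\ \beta\Gamma_2x_2^{1/p}<x_1\bigr].$$

The excluded event has probability $o(\beta^2)$. On its complement $\beta^{-2}(\Delta^{-1}-1)$ is bounded by $C\Gamma_2$. For fixed $\Gamma_1,\Gamma_2$ it converges, uniformly in $x$, to
$$\Gamma_1\Gamma_2\,x_1^{p-1}x_2^{1/p-1}=\Gamma_1\Gamma_2\,e^{(p-1)\tau(x)}.$$
Dominated convergence gives the expansion almost everywhere, with a uniform error. Continuity gives it everywhere. □

Next we add finitely many orbits with small weights. For $x\in J$ and $v\in\Lambda$ let
$$r^*(x,v)=\min\{x_1/v_1,\ (x_2/v_2)^{1/p}\}\in(0,1),$$
with the convention $x_i/0=\infty$.

LEMMA 3. *Let $\rho$ be a signed measure on $\Lambda$ with finite support, nonnegative outside $\{e_1,e_2\}$. As $\beta\to0$, uniformly on compact subsets of $J$,*
$$g_{\sigma_\beta+\beta^2\rho,\,0}(x)=g_{\sigma_\beta,0}(x)+c_0\beta^2\int_\Lambda\log r^*(x,v)\,\rho(dv)+o(\beta^2).$$

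PROOF. For small $\beta$ and $0\le s\le\beta^2$, the measure $\sigma_\beta+s\rho$ has the form (7). Write $g_s=g_{\sigma_\beta+s\rho,0}$, and set $g_s=0$ outside the open quadrant. The logarithm of the Fourier transform is affine in $s$. Differentiating in $s$ and integrating back, we get, in the sense of distributions on $J$,
$$g_{\beta^2}(x)-g_0(x)=\int_0^{\beta^2}\!\int_\Lambda\int_0^1\bigl[g_s(x-r^Qv)-g_s(x)\bigr]\frac{dr}r\,\rho(dv)\,ds.\tag{12}$$

Let $x$ range over a compact subset of $J$. By Lemma 1(ii), the innermost integrand is $O(r^{-3/4})$ near $r=0$. Away from $r=0$ it is bounded by
$$C\bigl(1+|x_1-rv_1|^{-1/4}|x_2-r^pv_2|^{-1/4}\bigr),$$
and these functions are bounded in $L^{3/2}(dr)$. So the integrands are uniformly integrable. By Lemma 1(i), both sides of (12) are continuous in $x$, and the identity holds pointwise.

Again by Lemma 1(i), $g_s\to c_0$ locally uniformly on $J$ as $\beta\to0$. Hence the innermost integral converges, uniformly in $x$ and $s$, to
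$$-c_0\int_{r^*(x,v)}^1\frac{dr}r=c_0\log r^*(x,v).\qquad\square$$

PROOF OF THEOREM 1. *Step 1: the profile for $\alpha=0$.* For $j=1,\dots,N$ put
$$v_j=(1,e^{-pj}),\qquad \rho_j=E(j+1)-2E(j)+E(j-1)>0.$$
With $b=E(N)-E(N+1)$, define
$$\rho=b\,\delta_{e_1}+\bigl(E(1)-E(0)\bigr)\delta_{e_2}+\sum_{j=1}^N\rho_j\delta_{v_j}.$$
This signed measure has total mass zero. For $v=e_1,e_2,v_j$, the difference $\log r^*(x,v)-p^{-1}\log x_2$ equals $\tau$, $0$ and $\min(\tau,j)$, respectively, where $\tau=\tau(x)$. Lemmas 2 and 3 therefore give
$$g_{\sigma_\beta+\beta^2\rho,\,0}(x)=c_0\bigl[1+\beta^2h(\tau(x))\bigr]+o(\beta^2),$$
where
$$h(\tau)=E(\tau)+b\tau+\sum_{j=1}^N\rho_j\min(\tau,j).$$

On $[0,N+1]$, up to an additive constant, $h$ is the difference between $E$ and its piecewise linear interpolant at the integers. By strict convexity, $h(j)>h(j\pm\frac13)$ for $1\le j\le N$. The points
$$x(\tau)=\bigl(e^{\tau-N-2},\ e^{-p(N+2)}\bigr),\qquad 0\le\tau\le N+1,$$
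form a compact subset of $J$, and $\tau(x(\tau))=\tau$.

Fix $\beta>0$ so small that $\sigma=\sigma_\beta+\beta^2\rho$ satisfies (7) with $3/4<a_i<1$ and $|\sigma'|<m$, and that $G(\tau)=g_{\sigma,0}(x(\tau))$ satisfies
$$G(j)>G(j\pm\tfrac13),\qquad 1\le j\le N.\tag{13}$$
Note that $|\sigma|=m=\operatorname{tr}Q$.

*Step 2: small positive $\alpha$.* Let $F_\alpha$ be the density of $\mu_{\sigma,\alpha}$. By (5) and (6), for $x\in J$ and $\alpha|t|$ small,
$$F_\alpha(e^{tQ}x)=\exp\Bigl\{-mt-\frac m\alpha e^{-\alpha t}\Bigr\}\,g_{e^{-\alpha t}\sigma,\,\alpha}(x).$$
Substitute $t=u/\sqrt\alpha$. The terms linear in $t$ cancel, and Lemma 1(i) yields
$$e^{m/\alpha}F_\alpha\bigl(e^{uQ/\sqrt\alpha}x(\tau)\bigr)\longrightarrow e^{-mu^2/2}G(\tau)\qquad(\alpha\to0),\tag{14}$$
uniformly for bounded $u$ and $0\le\tau\le N+1$.

Choose $U$ with $e^{-mU^2/2}\max G<\min_jG(j)$. By (13), the rectangles
$$\{|u|\le U,\ |\tau-j|\le\tfrac13\},\qquad 1\le j\le N,$$
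are disjoint peaks of the limit in (14). The map $(u,\tau)\mapsto e^{uQ/\sqrt\alpha}x(\tau)$ extends to a homeomorphism of $\mathbb R^2$ onto the open quadrant. So, for all small $\alpha$, the images of these rectangles are $N$ disjoint peaks of $F_\alpha$.

*Step 3: general $Q$.* After rescaling $Q$ and $\alpha$, we may assume that the two eigenvalues are $1$ and $p>1$. Let $H$ be the plane spanned by corresponding eigenvectors, and let $X$ be the random vector in $H$ constructed above. If $d=2$, we are done.

Otherwise put $B=Q/\alpha$. For small $\alpha$, let $W$ be independent of $X$ with
$$\log\mathbb Ee^{i\langle\zeta,W\rangle}=-\sum_{i=1}^d\int_0^\infty\bigl(1-\cos\langle\zeta,r^Qe_i\rangle\bigr)\frac{dr}{r^{1+\alpha}}.$$
Then $W$ is strictly operator-stable with exponent $B$. The right side is continuous and is negative for $\zeta\ne0$. By homogeneity, the characteristic function of $W$ is at most $C\exp(-c|\zeta|^\kappa)$ for some $c,\kappa>0$. Hence $X+\delta^BW$ is full and strictly operator-stable with exponent $B$, and it has a smooth density.

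Write $\mathbb R^d=H\oplus H'$ and, accordingly, $W=W_H+W'$. The invertible linear map which equals the identity on $H$ and $\delta^{-B}$ on $\delta^BH'$ takes $X+\delta^BW$ to
$$(X+\delta^BW_H,\ W').$$
As $\delta\to0$, the characteristic functions of these vectors converge to that of $(X,W')$. They are dominated by the integrable function
$$C\,|\mathbb Ee^{i\langle\xi,X\rangle}|\exp(-c'|\xi'|^\kappa).$$
So their densities converge uniformly to the product of the densities of $X$ and $W'$. A large ball is a peak of the second factor. Thus $N$ disjoint peaks persist for small $\delta$. □

REMARK 1. The coordinates of the planar example are positive stable variables with indices $\alpha$ and $\alpha/p$. Each of them is unimodal, and $p$ may be arbitrarily close to $1$. For $p=1$ the Jacobian of (10) does not depend on $Z$, the function $E$ is constant, and the construction breaks down.

**3. The class $L$ and the logarithmic Minkowski inequality.** For a convex body $K\subset\mathbb R^n$, let $|K|$ be its volume, $h_K$ its support function and $S_K$ its surface area measure. If $K=-K$, its normalized cone-volume measure is
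$$d\overline V_K=\frac{h_K\,dS_K}{n|K|}.$$
For the standard facts on these objects used below see Schneider (2014).

THEOREM 2. *Each of the following statements implies the next one.*

(a) *In every dimension, the density of every class $L$ distribution with a nondegenerate Gaussian part has exactly one point of local maximum.*

(b) *In every dimension, every class $L$ distribution is star unimodal.*

(c) *For all $n$ and all origin-symmetric convex bodies $K,M\subset\mathbb R^n$, the function*
$$s\longmapsto\log|M+sK|-n\int\log(h_M+sh_K)\,d\overline V_K\tag{15}$$
*is nondecreasing on $[0,\infty)$.*

We need one auxiliary family of class $L$ laws. The representation of $T$ in the next proof is a Markov–Krein formula; compare Bertoin, Fujita, Roynette and Yor (2006).

LEMMA 4. *For $0<a<1$, the law on $(0,\infty)^2$ with density proportional to $(z+z')^{-a}e^{-z-z'}$ belongs to $L$.*

PROOF. Put $\kappa=1-a$. The law is that of $R(U,1-U)$, where $R$ is gamma with shape $1+\kappa$ and $U$ is uniform and independent of $R$. For $s>s'\ge0$ and $w=(1+s')/(s-s')$, its Laplace transform at $(s,s')$ is
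$$(s-s')^{-1-\kappa}\int_0^1(w+u)^{-1-\kappa}du=(s-s')^{-1-\kappa}\,w^{-\kappa}(w+1)^{-\kappa}\,T(w),$$
where
$$T(w)=\frac{(w+1)^\kappa-w^\kappa}\kappa=\int_0^1(w+u)^{-a}du.$$

In the upper half-plane $T\ne0$ and $-\pi a<\arg T<0$. The boundary values of $\arg T$ are $0$ on $(0,\infty)$ and $-\pi a$ on $(-\infty,-1)$. At $-x$, for $0<x<1$, the boundary value is
$$\arg\bigl((1-x)^\kappa+x^\kappa e^{-i\pi a}\bigr),$$
which decreases in $x$ from $0$ to $-\pi a$. Write it as $-\pi\varrho([0,x])$, where $\varrho$ is a positive measure of mass $a$.

The bounded harmonic functions $\arg T(w)$ and $-\int\arg(w+u)\varrho(du)$ have the same boundary values. Comparing at infinity, we get
$$T(w)=\exp\Bigl\{-\int\log(w+u)\,\varrho(du)\Bigr\}.$$
With $\vartheta=\kappa\delta_0+\kappa\delta_1+\varrho$, which has mass $1+\kappa$, the Laplace transform is therefore
$$\exp\Bigl\{-\int_{[0,1]}\log\bigl(1+su+s'(1-u)\bigr)\,\vartheta(du)\Bigr\}.$$
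So the law is a weak limit of convolutions of gamma laws carried by rays, and hence it is in $L$. □

PROOF OF THEOREM 2. (a) *implies* (b). First let $X$ have a class $L$ law with a nondegenerate Gaussian part. Its density $f$ is positive, Lipschitz and vanishes at infinity. By (a) and a translation, we may assume that $0$ is its only maximizer.

Suppose that for some vector $y$ the function $G(r)=f(-ry)/f(0)$ satisfies
$$G(r_1)<b<G(r_2),\qquad 0<r_1<r_2.$$
Then $0<b<1$. Put
$$H(s)=(1-b)\log s+\int_0^s(G(r)-1)\frac{dr}r.$$
Now $sH'(s)=G(s)-b$ is positive near $0$, negative at $r_1$, positive at $r_2$ and negative near infinity. So $H$ has two disjoint compact intervals $I_1,I_2\subset(0,\infty)$ on each of which its maximum exceeds its endpoint values.

Let $A$ and $B$ be gamma variables with shapes $1-\eta b$ and $\eta$ and common scale $\eta^{-2}$, independent of each other and of $X$. The vector $(A+B,\ X+By)$ has a class $L$ law on $\mathbb R^{d+1}$. Its density at $(s,x)$, $s>0$, is proportional to
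$$s^{\eta(1-b)}e^{-\eta^2s}\,\mathbb Ef(x-sVy),$$
where $V$ is beta with parameters $\eta$ and $1-\eta b$. As $\eta\to0$, this expression equals, locally uniformly,
$$f(x)+\eta\Bigl[(1-b)f(x)\log s+\int_0^s\bigl(f(x-ry)-f(x)\bigr)\frac{dr}r\Bigr]+o(\eta).$$

Since $0$ is the only maximizer of $f$, the maximum over $x$ in the closed unit ball $D$ is $f(0)[1+\eta H(s)]+o(\eta)$, uniformly for $s\in I_1\cup I_2$. The values on $\partial D$ stay a fixed distance below $f(0)$. Thus $I_1\times D$ and $I_2\times D$ are peaks for small $\eta$. They remain peaks after convolution with a small Gaussian law, contrary to (a). Hence $f$ is nonincreasing along rays from $0$.

An arbitrary $\mu\in L$ is now a weak limit of star unimodal laws $\mu_k$, with vertices $v_k$. Apply (2) with $c=1/2$ to a fixed ball of $\mu_k$-mass at least $1/2$. Tightness then shows that $(v_k)$ is bounded. Written in terms of nonnegative continuous test functions with compact support, (2) passes to the limit along a subsequence.

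(b) *implies* (c). The case $n=1$ is trivial. For $n\ge2$ take pairwise nonparallel unit vectors $u_1,\dots,u_l$ spanning $\mathbb R^n$, and put
$$P(r)=\{y:|\langle u_j,y\rangle|\le r_j,\ 1\le j\le l\},\qquad r\in(0,\infty)^l.$$
Let $r^0$ be such that $P=P(r^0)$ is a simple polytope with $2l$ facets. Then $|P(r)|$ is a polynomial near $r^0$. If $F_j$ is the facet with normal $u_j$, then
$$\omega_j:=r_j^0\,\partial_j\log|P(r)|\Big|_{r=r^0}=\frac{2r_j^0|F_j|}{|P|}=n\overline V_P(\{\pm u_j\}),\qquad\sum_j\omega_j=n.$$
By symmetry and the Brunn–Minkowski inequality, every section of $P$ parallel to $F_j$ has area at least $|F_j|$. Hence $0<\omega_j\le1$.

For small $\varepsilon>0$ let $a_j=\omega_j-\varepsilon r_j^0\in(0,1)$, and put
$$\Psi_\varepsilon(r)=\log|P(r)|-\sum_ja_j\log r_j-\varepsilon\sum_jr_j.$$
Then $\nabla\Psi_\varepsilon(r^0)=0$. The Hessian at $r^0$ is a fixed matrix minus $\varepsilon\operatorname{diag}(1/r_j^0)$. We exclude the finitely many $\varepsilon$ for which it is singular.

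Take independent pairs $(Z_j,Z_j')$ with densities proportional to $(z+z')^{-a_j}e^{-\varepsilon(z+z')/2}$ on $(0,\infty)^2$. Let $\mu$ be the image of their joint law in the quotient of $\mathbb R^{2l}$ by the subspace
$$\bigl\{(\langle u_j,y\rangle,-\langle u_j,y\rangle)_{j\le l}:y\in\mathbb R^n\bigr\}.$$
By Lemma 4, $\mu\in L$. Its density at the class of $(z,z')$ is proportional to
$$\bigl|\{y:-z_j<\langle u_j,y\rangle<z_j',\ j\le l\}\bigr|\ \prod_j(z_j+z_j')^{-a_j}e^{-\varepsilon(z_j+z_j')/2}.$$
This density is continuous where all $z_j+z_j'>0$. At $z=z'=r$ it is proportional to $e^{\Psi_\varepsilon(r)}$.

By (b), $\mu$ has a vertex. The interchange of $z$ and $z'$ preserves $\mu$, so the interchanged point is also a vertex. The midpoint of two vertices is again one: compose the homotheties about them with ratios $2c/(1+c)$ and $(1+c)/2$ in (2). Hence there is a vertex of the form $(v,v)$, and
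$$\Psi_\varepsilon\bigl(v+c(r-v)\bigr)\ge\Psi_\varepsilon(r),\qquad0<c\le1,\tag{16}$$
whenever both arguments have positive coordinates.

In particular, $\langle r-v,\nabla\Psi_\varepsilon(r)\rangle\le0$ near $r^0$, with equality at $r^0$. The gradient of this expression must vanish at $r^0$, that is,
$$D^2\Psi_\varepsilon(r^0)(r^0-v)=0.$$
Therefore $v=r^0$. Let $\varepsilon\to0$ in (16). Since $\Psi_0$ is homogeneous of degree zero, we find that
$$s\longmapsto\log|P(r+sr^0)|-\sum_j\omega_j\log(r_j+sr_j^0)\quad\text{is nondecreasing}\tag{17}$$
for every positive $r$.

Finally, approximate $K$ by simple symmetric polytopes $P$ whose facet normals become dense in the sphere. To obtain them, circumscribe polytopes about smooth approximations of $K$ and perturb their support numbers generically. Take $r_j=h_M(u_j)$. Then $P(r+sr^0)\to M+sK$, and $\overline V_P\to\overline V_K$ weakly. Hence (17) gives (c). □

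COROLLARY 1. *If* (a) *or* (b) *holds, then for all origin-symmetric convex bodies $K,M\subset\mathbb R^n$,*
$$\int\log\frac{h_M}{h_K}\,d\overline V_K\ge\frac1n\log\frac{|M|}{|K|}\tag{18}$$
*and*
$$\frac1{|K|}\int\frac{h_K^2}{h_M}\,dS_K\le\frac1{|M|}\int h_K\,dS_M.\tag{19}$$

Indeed, (18) compares the values of (15) at $s=0$ and $s=\infty$, and (19) says that its derivative at $s=0$ is nonnegative.

REMARK 2. Inequality (18) is the logarithmic Minkowski inequality. Böröczky, Lutwak, Yang and Zhang (2012) conjectured it and showed that it is equivalent to the logarithmic Brunn–Minkowski inequality; for its formulation through slabs compare Saroglou (2015). A proof in all dimensions appeared only in the recent preprint OpenAI (2026), which is not used here. For $n=2$ and $M$ a disc, (19) is the inequality of Gage (1983). We know of no proof of (19) for general symmetric bodies when $n\ge3$. A counterexample to (19) would yield a class $L$ density with more than one mode.

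**4. Examples related to the factorization property.** Iksanov, Jurek and Schreiber (2004) say that $\mu\in L$ has the *factorization property*, $\mu\in L^f$, if its convolution with the law of $Y(1)$ in (1) is again in $L$. The same definition makes sense in $L(Q)$.

EXAMPLE A. Let $\mu$ be the measure from Theorem 1. Since $e^{-sQ}\mu=\mu^{*e^{-\alpha s}}$, it has the representation (1) with $Y(1)$ distributed as $\mu^{*\alpha}$. The convolution $\mu*\mu^{*\alpha}$ is again operator-stable, so $\mu$ has the factorization property in $L(Q)$. Iterating, $\mu$ is $n$ times $Q$-selfdecomposable for every $n$. Thus no class in the resulting filtration of $L(Q)$ consists of unimodal measures only.

EXAMPLE B. In the planar construction, restrict $r$ in (4) to $(0,R]$. The function $r^{-\alpha}1_{(0,R]}(r)$ is nonincreasing, so the new law is in $L(Q)$. It has all exponential moments. On $(0,R)\times(0,R^p)$ it is a constant multiple of $\mu_{\sigma,\alpha}$, so for large $R$ it has the same $N$ peaks. Consequently, for every $p>1$ the linear equation
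$$dZ(t)=-\operatorname{diag}(1,p)\,Z(t)\,dt+dY(t),$$
driven by a suitable Lévy process with bounded jumps, has a stationary density with at least $N$ modes.

EXAMPLE C. The measures used to derive (c) from (b) are weak limits of convolutions of gamma laws carried by rays. By Proposition 1 and Example B of Iksanov, Jurek and Schreiber (2004), they belong to $L^f$. Hence star unimodality of the class $L^f$ alone, in all dimensions, would already imply (18) and (19).

## REFERENCES

Bertoin, J., Fujita, T., Roynette, B. and Yor, M. (2006). On a particular class of self-decomposable random variables: the durations of Bessel excursions straddling independent exponential times. *Probab. Math. Statist.* **26** 315–366.

Böröczky, K. J., Lutwak, E., Yang, D. and Zhang, G. (2012). The log-Brunn–Minkowski inequality. *Adv. Math.* **231** 1974–1997.

Gage, M. E. (1983). An isoperimetric inequality with applications to curve shortening. *Duke Math. J.* **50** 1225–1229.

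Iksanov, A. M., Jurek, Z. J. and Schreiber, B. M. (2004). A new factorization property of the selfdecomposable probability measures. *Ann. Probab.* **32** 1356–1369.

Jurek, Z. J. (1982). An integral representation of operator-selfdecomposable random variables. *Bull. Acad. Polon. Sci. Sér. Sci. Math.* **30** 385–393.

Jurek, Z. J. and Mason, J. D. (1993). *Operator-Limit Distributions in Probability Theory*. Wiley, New York.

Kanter, M. (1976). On the unimodality of stable densities. *Ann. Probab.* **4** 1006–1008.

Kanter, M. (1977). Unimodality and dominance for symmetric random vectors. *Trans. Amer. Math. Soc.* **229** 65–85.

Kingman, J. F. C. (1993). *Poisson Processes*. Oxford Univ. Press.

Olshen, R. A. and Savage, L. J. (1970). A generalized unimodality. *J. Appl. Probab.* **7** 21–34.

OpenAI (2026). The logarithmic Brunn–Minkowski conjecture. Preprint, github.com/openai/math.

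Saroglou, C. (2015). Remarks on the conjectured log-Brunn–Minkowski inequality. *Geom. Dedicata* **177** 353–365.

Sato, K. (1999). *Lévy Processes and Infinitely Divisible Distributions*. Cambridge Univ. Press.

Sato, K. and Yamazato, M. (1978). On distribution functions of class $L$. *Z. Wahrsch. Verw. Gebiete* **43** 273–308.

Schneider, R. (2014). *Convex Bodies: The Brunn–Minkowski Theory*, 2nd ed. Cambridge Univ. Press.

Sharpe, M. (1969). Operator-stable probability distributions on vector groups. *Trans. Amer. Math. Soc.* **136** 51–65.

Urbanik, K. (1972). Lévy's probability measures on Euclidean spaces. *Studia Math.* **44** 119–148.

Wolfe, S. J. (1971). On the unimodality of $L$ functions. *Ann. Math. Statist.* **42** 912–918.

Wolfe, S. J. (1978). On the unimodality of multivariate symmetric distribution functions of class $L$. *J. Multivariate Anal.* **8** 141–145.

Yamazato, M. (1978). Unimodality of infinitely divisible distribution functions of class $L$. *Ann. Probab.* **6** 523–531.

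Yamazato, M. (1983). Absolute continuity of operator-self-decomposable distributions on $R^d$. *J. Multivariate Anal.* **13** 550–560.
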